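\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Correspondences and elliptic factors of the non-split Cartan Jacobian of level 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\new}{\operatorname{new}}

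\begin{document}
\maketitle

\begin{abstract}
Fern\'andez and Gonz\'alez showed, by computing period matrices, that the Jacobian of $X_{ns}(11)$ and the new quotient of $J_0(121)$ are isomorphic over $\Q$. We give a short proof of their theorem which needs no equation for either modular curve, no periods and no computer.
\end{abstract}

\section*{Introduction}

For a prime $p$, a theorem of Chen \cite{Chen} provides an isogeny over $\Q$ between the Jacobian $J_{ns}(p)$ of the non-split Cartan modular curve $X_{ns}(p)$ and the new quotient $J_0(p^2)^{\new}$ of the Jacobian of $X_0(p^2)$. This isogeny reflects a relation between rational representations of $\GL_2(\F_p)$; see \cite{Edi}, \cite{dSE}. Explicit correspondences realizing it, or its analogue for the normalizers of the Cartan groups, are studied in \cite{DM}, \cite{Chen2}, \cite{RW}, \cite{CS}.

\vspace{2truemm}

More is true for $p=11$. According to Theorem 3.1 in \cite{FG}, the two abelian varieties are isomorphic over $\Q$, and they map onto the product of the four optimal elliptic curves of conductor $121$ with kernel $(\Z/2\Z)^4\times(\Z/3\Z)^2$. The proof in \cite{FG}, which is the only one known to us, starts from the equations found in \cite{DFGS} for $X_{ns}(11)$ and for its maps to elliptic curves. Two $4\times 8$ period matrices are then obtained by machine, one from modular symbols and the other by integration on a singular plane model, and the transition matrix is checked to lie in $\GL_8(\Z)$.

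\vspace{2truemm}

In this article those computations are replaced by two observations. The first is that the natural homomorphisms from $J_{ns}(11)$ to $J_0(121)$, recalled in Section~\ref{curves}, have no common kernel. This is proved in Section~\ref{kernel} by elementary group theory. The second is that the Hecke operator $T_2$ has eigenvalues $-1,0,1,2$ on the newforms of level $121$, which leaves room for only three intersections among the four elliptic factors. In Section~\ref{jacobians} we see that a Jacobian must have all three, and we carry them over to $J_0(121)$ by means of the first observation.

\section{The modular curves $X_{ns}(p)$ and $X_0(p^2)$}\label{curves}

Let $p\geq5$ be a prime, and put $G=\PGL_2(\F_p)$ and $G^+=\PSL_2(\F_p)$. We write $S$, $U$ and $B=US$ for the images in $G$ of the diagonal, upper unipotent and upper triangular matrices, and $C$ for the image of a non-split Cartan group $\F_{p^2}^*\subset\GL_2(\F_p)$. The groups $S$, $U$, $C$ are cyclic of orders $p-1$, $p$, $p+1$. For a subgroup $H$ of $G$, let $N_H\in\Z[G]$ be the sum of its elements.

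\vspace{2truemm}

Let $X$ be the complete modular curve over $\Q$ classifying pairs $(E,\alpha)$, where $E$ is an elliptic curve and $\alpha$ is a basis of $E[p]$ up to scalars. The group $G$ acts over $\Q$ on $X$, hence on the abelian variety $J=\Pic^0(X)$. There are projections defined over $\Q$
$$
\pi\colon X\longrightarrow X/C=X_{ns}(p),\qquad\quad \rho\colon X\longrightarrow X/S=X_0(p^2).
$$
The last identification attaches to $E$ and a basis $(P,Q)$ the cyclic isogeny $E/\langle P\rangle\to E\to E/\langle Q\rangle$; see Section 1 of \cite{Edi}. Every $g\in G$ thus yields a homomorphism defined over $\Q$,
$$
\phi_g:=\rho_*\circ g\circ\pi^*\colon\ J_{ns}(p)\longrightarrow J_0(p^2).
$$
On each of the three curves, the Hecke correspondence $T_2$ sends an elliptic curve to the sum of its quotients by the subgroups of order $2$, with the induced level structures. It commutes with $\pi^*$, $g$ and $\rho_*$, so that
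\begin{equation}\label{hecke}
\phi_g\,T_2=T_2\,\phi_g .
\end{equation}

Over $\C$, the curve $X$ has two components, which are switched by the elements of $G$ outside $G^+$. One of them is the classical curve $Y$ attached to the principal congruence subgroup $\Gamma(p)$ of $\PSL_2(\Z)$, with its usual action of $G^+$. Since $C$ is not contained in $G^+$, one has $X_{ns}(p)=Y/C^+$, where $C^+=C\cap G^+$ has order $(p+1)/2$.

\vspace{2truemm}

Chen's theorem, in the form of Theorem 1.1 in \cite{Edi}, states that there is an isogeny over $\Q$
\begin{equation}\label{chen}
J_0(p^2)\,\sim\,J_{ns}(p)\times J_0(p)^2 .
\end{equation}

\begin{rem}
Only the existence of this isogeny will be used. As in \cite{Edi} and \cite{dSE}, it comes from a character identity. If an element of $G$ has $f$ fixed points on $G/B=\PP^1(\F_p)$, then it has $f(f-1)$ on $G/S$ and $(f-1)(f-2)$ on $G/C=\PP^1(\F_{p^2})\setminus\PP^1(\F_p)$. Hence $\Q[G/S]\oplus\Q^2\simeq\Q[G/C]\oplus\Q[G/B]^2$, which gives (\ref{chen}) because $X/B=X_0(p)$ and $X/G$ has genus $0$.
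\end{rem}

\section{The common kernel of the correspondences}\label{kernel}

In this section we determine the points of $J_{ns}(p)$ which are killed by all the maps $\phi_g$. We begin with a statement on $G$-modules. The identity (\ref{partition}) in its proof is the usual relation attached to a partition of a group, which is applied to Jacobians in \cite{KR}.

\begin{lemma}\label{module}
Let $\ell$ be a prime and $W$ a finite $\F_\ell[G]$-module killed by $N_S$. Then every element of $W$ fixed by $C$ is fixed by $G^+$.
\end{lemma}

\begin{proof}
Assume first $\ell\neq p$. Regard $B$ as the group of affine transformations of $\F_p$. An element which is not a translation has exactly one fixed point, so it lies in exactly one of the $p$ groups $uSu^{-1}$ with $u\in U$. Therefore
\begin{equation}\label{partition}
N_U+\sum_{u\in U}u\,N_S\,u^{-1}\,=\,p+N_B\,=\,p+N_UN_S .
\end{equation}
It follows that $N_U$ acts on $W$ as multiplication by $p$. Thus $W=pW=N_UW$ is fixed pointwise by $U$, hence also by the conjugates of $U$, which generate $G^+$.

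\vspace{2truemm}

Assume now $\ell=p$. We have $W^S=0$, since $N_S$ acts on $W^S$ as $-1$, and we claim that $W^C=0$. The orders of $S$ and $C$ are prime to $p$, so taking invariants under either group is exact. It is then enough to see that a simple $\overline{\F}_p[G]$-module $V$ with $V^C\neq0$ has $V^S\neq0$. By \cite{BN}, every simple module for $\GL_2(\F_p)$ over $\overline{\F}_p$ has the form $\Sym^r\otimes\det^s$ with $0\leq r\leq p-1$. A generator $z$ of $\F_{p^2}^*$ acts on it with eigenvalues $z^{\,i+pj+(p+1)s}$, where $i,j\geq0$ and $i+j=r$. If one of these is $1$, then $p+1$ divides $i-j$, so that $i=j$, and then $p-1$ divides $i+s$. In that case the monomial $e_1^ie_2^i$ in the standard basis vectors is fixed by all diagonal matrices.
\end{proof}

Let $\Gamma$ be a subgroup of finite index in $\PSL_2(\Z)$. The fundamental group of its complete modular curve is the quotient of $\Gamma$ by the subgroup generated by the elliptic and parabolic elements. So the $\ell$-torsion points of the Jacobian are the characters $\Gamma\to\mu_\ell$ which are trivial on those elements, and pull-back corresponds to restriction of characters.

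The next lemma is known, since the $G^+$-invariant classes in $\Pic(Y)$ form an infinite cyclic group; see \cite{AR}, \cite{Dol}. We include a direct proof.

\begin{lemma}\label{invariant}
No point of prime order on the Jacobian of $Y$ is fixed by $G^+$.
\end{lemma}

\begin{proof}
A fixed $\ell$-torsion point is a character $\chi\colon\Gamma(p)\to\mu_\ell$ which is trivial on parabolic elements and invariant under conjugation by $\PSL_2(\Z)$. Then $H=\PSL_2(\Z)/\ker\chi$ is a central extension of $G^+$ by the image of $\chi$. The standard generators of $\PSL_2(\Z)$ give generators $x,y$ of $H$ with
$$x^2=y^3=(xy)^p=1,$$
and these relations force $H$ to be perfect. By a theorem of Schur (Satz V.25.7 in \cite{Hup}), the only perfect central extensions of $G^+$ are $G^+$ and $\SL_2(\F_p)$. In the second case $x^2=1$ would give $x=\pm1$, and $H$ would be abelian. So $H=G^+$ and $\chi$ is trivial.
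\end{proof}

\begin{prop}\label{key}
The intersection of the kernels of the maps $\phi_g$, for $g\in G$, is the kernel of $\pi^*$. It is trivial for $p=11$.
\end{prop}

\begin{proof}
The intersection $\Sigma$ clearly contains $\ker\pi^*$. If the algebraic group $\pi^*(\Sigma)$ is not zero, it has a point $v$ of prime order. This point is fixed by $C$. Moreover, $N_S=\rho^*\rho_*$ kills $gv$ for every $g\in G$, so it kills the $G$-module generated by $v$. By Lemma \ref{module}, $v$ is fixed by $G^+$. Its restriction to $Y$ is then trivial by Lemma \ref{invariant}, and so is its restriction to the other component, because $C$ switches the two. Hence $v=0$, a contradiction.

\vspace{2truemm}

Let now $p=11$, and let $\Gamma$ be the preimage of $C^+$ in $\PSL_2(\Z)$. An $\ell$-torsion point of $\ker\pi^*$ is a character of $\Gamma$ which is trivial on $\Gamma(11)$ and on elliptic elements. The group $\PSL_2(\F_{11})$ has a single conjugacy class of subgroups of order $2$ and a single one of order $3$, so each of its elements of order $2$ or $3$ is the reduction of an elliptic element. As $\Gamma/\Gamma(11)=C^+$ is cyclic of order $6$, it is generated by such elements, and the character is trivial.
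\end{proof}

\section{The Jacobians of $X_{ns}(11)$ and $X_0(121)$}\label{jacobians}

There are four newforms of weight $2$ for $\Gamma_0(121)$, all with rational coefficients. The attached optimal quotients of $J_0(121)$ are the elliptic curves $E_A,E_B,E_C,E_D$ labelled $121A1$, $121B1$, $121C1$, $121D1$ in \cite{Cre}. They have $4,3,2,1$ points over $\F_2$, so the respective eigenvalues of $T_2$ are $-1,0,1,2$. It is convenient to index the curves by these eigenvalues:
$$
E_{-1}=E_A,\qquad E_0=E_B,\qquad E_1=E_C,\qquad E_2=E_D .
$$
No two of them are isogenous over $\Q$, and none is isogenous over $\Q$ to $J_0(11)$. Up to isogeny, $J_0(121)$ is their product with $J_0(11)^2$.

\vspace{2truemm}

As in \cite{FG}, $J_0(121)^{\new}$ denotes the quotient of $J_0(121)$ with connected kernel whose differentials are spanned by the newforms. The dual of a surjection with connected kernel is an embedding. So we may regard $E_a$ as an abelian subvariety of $J_0(121)$, on which $T_2$ acts as multiplication by $a$, and the dual of $J_0(121)^{\new}$ is
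$$
M:=E_{-1}+E_0+E_1+E_2\,\subset\,J_0(121).
$$
On the other hand, (\ref{chen}) shows that
$$
J_{ns}(11)=F_{-1}+F_0+F_1+F_2
$$
for some elliptic curves $F_a\subset J_{ns}(11)$ defined over $\Q$, with $F_a$ isogenous to $E_a$ over $\Q$. We compare first the summands and then their intersections.

\begin{lemma}\label{factors}
There is an isomorphism $\lambda_a\colon F_a\to E_a$ over $\Q$ such that the restriction of every $\phi_g$ to $F_a$ is an integer multiple of $\lambda_a$. Moreover, $T_2$ acts on $F_a$ as multiplication by $a$.
\end{lemma}

\begin{proof}
Each $\phi_g$ maps $F_a$ into $E_a$, since $J_0(121)/E_a$ has no factor isogenous to $F_a$ over $\Q$. As for any elliptic curve over $\Q$, one has $\End_\Q(E_a)=\Z$, so the group $\Hom_\Q(F_a,E_a)$ is infinite cyclic. Let $\lambda_a$ be a generator. Then $\ker\lambda_a$ is killed by every $\phi_g$, and so is $(T_2-a)F_a$ by (\ref{hecke}). Both groups are trivial by Proposition \ref{key}.
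\end{proof}

Let us join two eigenvalues whenever they are congruent modulo a prime. The outcome is the path
\begin{equation}\label{path}
1\ \overset{2}{\longleftrightarrow}\ -1\ \overset{3}{\longleftrightarrow}\ 2\ \overset{2}{\longleftrightarrow}\ 0,
\end{equation}
in which each edge $\{a,b\}$ is labelled with the prime $\ell_{ab}=|a-b|$. The following lemma applies to both $M$ and $J_{ns}(11)$, with $t=T_2$.

\begin{lemma}\label{gluing}
Let $A_{-1},A_0,A_1,A_2$ be elliptic curves in a complex abelian variety $A$, and let $t$ be an endomorphism of $A$ acting on each $A_a$ as multiplication by $a$. Then the kernel $K$ of the sum map $\prod A_a\to A$ is the direct sum of the groups
$$
K_{a,b}=\{(x,-x)\in A_a\times A_b \mid x\in A_a\cap A_b\},
$$
for $\{a,b\}$ running over the three edges of {\rm(\ref{path})}. For each edge, $A_a\cap A_b$ is contained in $A_a[\ell_{ab}]$. In particular, the order of $K$ is at most $2^4\,3^2$.
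\end{lemma}

\begin{proof}
The group $K$ is stable under the diagonal action of $t$ and meets each factor trivially. Take $(x_{-1},x_0,x_1,x_2)\in K$. Applying the operators $\prod_{b\neq a}(t-b)$, we get
$$6x_{-1}=2x_0=2x_1=6x_2=0 .$$
Hence $K=K[2]\oplus K[3]$ and $K[3]\subset K_{-1,2}$. On $K[2]$, the operator $t$ is the projection onto the coordinates $x_{-1},x_1$, so that $K[2]\subset K_{-1,1}\oplus K_{0,2}$. Finally, $t$ acts on $A_a\cap A_b$ both as $a$ and as $b$, so this group is killed by $\ell_{ab}$ and the two inclusions are equalities.
\end{proof}

For a Jacobian, the bound is attained. The idea of forcing intersections through the irreducibility of the theta divisor is the one used in \cite{Maz} to prove that the spectrum of the Hecke algebra is connected.

\begin{lemma}\label{theta}
One has $F_a\cap F_b=F_a[\ell_{ab}]$ for each edge $\{a,b\}$ of {\rm(\ref{path})}.
\end{lemma}

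\begin{proof}
Removing the edge breaks the path into two parts $I\ni a$ and $I'\ni b$. Let $P$ and $P'$ be the sums of the curves $F_i$ for $i\in I$ and for $i\in I'$. With the notation of Lemma \ref{gluing}, $P\cap P'$ is the image of $K$ under $(x_i)\mapsto\sum_{i\in I}x_i$. This map kills the summands of $K$ attached to the other two edges, so
$$P\cap P'=F_a\cap F_b .$$

The canonical principal polarization of $J_{ns}(11)$, followed by the dual of the inclusion of $P$, is a surjection $J_{ns}(11)\to P^\vee$ over $\Q$ with connected kernel. This kernel contains $P'$, because $P$ and $P'$ have no common isogeny factor over $\Q$, and it equals $P'$ for dimension reasons. Thus $P$ and $P'$ are orthogonal, and $P\cap P'$ is the kernel of the polarization induced on $P$. Its order is therefore a square; see Section 16 in \cite{Mum}.

If this order were $1$, then $J_{ns}(11)$ would be the product of the principally polarized varieties $P$ and $P'$, and its theta divisor would be reducible. But the theta divisor of a Jacobian is the image of a power of the curve, hence irreducible. So $F_a\cap F_b$ is a non-trivial subgroup of square order in $F_a[\ell_{ab}]\simeq(\Z/\ell_{ab}\Z)^2$, that is, the whole group.
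\end{proof}

\begin{thm}[Fern\'andez--Gonz\'alez]\label{main}
There is an isomorphism over $\Q$ between $J_{ns}(11)$ and $J_0(121)^{\new}$. There is also an isogeny over $\Q$
$$J_{ns}(11)\longrightarrow E_A\times E_B\times E_C\times E_D$$
whose kernel is isomorphic, as a group, to $(\Z/2\Z)^4\times(\Z/3\Z)^2$.
\end{thm}

\begin{proof}
Let $K_F$ and $K_E$ be the kernels of the sum maps $\prod F_a\to J_{ns}(11)$ and $\prod E_a\to M$. Lemmas \ref{gluing} and \ref{theta} give
\begin{equation}\label{orders}
K_F\simeq(\Z/2\Z)^4\times(\Z/3\Z)^2,\qquad\quad |K_E|\leq|K_F| .
\end{equation}

Take an edge $\{a,b\}$. By Proposition \ref{key}, some $\phi_g$ does not vanish on $F_a\cap F_b$. By Lemma \ref{factors}, there are integers $m,n$ such that
$$m\,\lambda_a(x)=\phi_g(x)=n\,\lambda_b(x)\qquad\text{for all } x\in F_a\cap F_b .$$
Neither $m$ nor $n$ is then divisible by $\ell_{ab}$. Since this prime is $2$ or $3$, both are congruent to $\pm1$ modulo $\ell_{ab}$, so $\lambda_a=\pm\lambda_b$ on $F_a\cap F_b$. The sign is irrelevant for the two edges with label $2$. For the remaining edge $\{-1,2\}$, we make it positive by replacing $\lambda_2$ with $-\lambda_2$ if necessary.

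\vspace{2truemm}

By Lemma \ref{gluing}, the isomorphism $\prod\lambda_a\colon\prod F_a\to\prod E_a$ now sends $K_F$ into $K_E$, hence onto $K_E$ by (\ref{orders}). So it induces an isomorphism $J_{ns}(11)\simeq M$ over $\Q$. Taking duals, we obtain
$$J_0(121)^{\new}\simeq M^\vee\simeq J_{ns}(11)^\vee\simeq J_{ns}(11).$$
The isogeny in the statement is the dual of $\prod E_a\simeq\prod F_a\to J_{ns}(11)$. Its kernel is the Cartier dual of $K_F$, which has the same group structure as $K_F$.
\end{proof}

\begin{rem}
The intersection of $F_a$ with the sum of the other three curves is the projection of $K_F$ to $F_a$. It equals $F_a[d]$, with $d=6,2,2,6$ for $a=-1,0,1,2$. These are the degrees of the explicit maps from $X_{ns}(11)$ to $E_A,E_B,E_C,E_D$ in Proposition 2 of \cite{DFGS}. The factor $3$ was discovered there numerically, and the congruence modulo $3$ between the newforms of $E_A$ and $E_D$ was mentioned as a reason to expect it.
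\end{rem}

\begin{thebibliography}{DFGS14}

\bibitem[AR96]{AR} A. Adler and S. Ramanan. \emph{Moduli of abelian varieties}. Lecture Notes in Math. 1644, Springer, 1996.

\bibitem[BN41]{BN} R. Brauer and C. Nesbitt. On the modular characters of groups. \emph{Ann. of Math.} 42 (1941), 556--590.

\bibitem[Che98]{Chen} I. Chen. The Jacobians of non-split Cartan modular curves. \emph{Proc. London Math. Soc.} 77 (1998), 1--38.

\bibitem[Che00]{Chen2} I. Chen. On relations between Jacobians of certain modular curves. \emph{J. Algebra} 231 (2000), 414--448.

\bibitem[CS18]{CS} I. Chen and P. Salari Sharif. An explicit correspondence of modular curves. arXiv:1801.04020.

\bibitem[Cre97]{Cre} J. E. Cremona. \emph{Algorithms for modular elliptic curves}. Second edition, Cambridge University Press, 1997.

\bibitem[DM97]{DM} H. Darmon and L. Merel. Winding quotients and some variants of Fermat's last theorem. \emph{J. Reine Angew. Math.} 490 (1997), 81--100.

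\bibitem[dSE00]{dSE} B. de Smit and B. Edixhoven. Sur un r\'esultat d'Imin Chen. \emph{Math. Res. Lett.} 7 (2000), 147--153.

\bibitem[Dol97]{Dol} I. V. Dolgachev. Invariant stable bundles over modular curves $X(p)$. arXiv:alg-geom/9710012.

\bibitem[DFGS14]{DFGS} V. Dose, J. Fern\'andez, J. Gonz\'alez and R. Schoof. The automorphism group of the non-split Cartan modular curve of level 11. \emph{J. Algebra} 417 (2014), 95--102.

\bibitem[Edi96]{Edi} B. Edixhoven. On a result of Imin Chen. arXiv:alg-geom/9604008.

\bibitem[FG17]{FG} J. Fern\'andez and J. Gonz\'alez. Functions and differentials on the non-split Cartan modular curve of level 11. \emph{Math. Comp.} 86 (2017), 437--454. Cited from arXiv:1411.6639.

\bibitem[Hup67]{Hup} B. Huppert. \emph{Endliche Gruppen I}. Springer, 1967.

\bibitem[KR89]{KR} E. Kani and M. Rosen. Idempotent relations and factors of Jacobians. \emph{Math. Ann.} 284 (1989), 307--327.

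\bibitem[Maz77]{Maz} B. Mazur. Modular curves and the Eisenstein ideal. \emph{Publ. Math. IH\'ES} 47 (1977), 33--186.

\bibitem[Mum70]{Mum} D. Mumford. \emph{Abelian varieties}. Oxford University Press, 1970.

\bibitem[RW14]{RW} M. Rebolledo and C. Wuthrich. A moduli interpretation for the non-split Cartan modular curve. arXiv:1402.3498.

\end{thebibliography}

\end{document}
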